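\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Weighted Strichartz estimates via level sets]
{Strichartz and smoothing estimates in weighted $L^2$ spaces via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of a theorem of Koh and Seo,
which asserts that the Strichartz estimate
$$\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\leq C\|w\|_{\mathfrak{L}^{2s+2,p}_2}^{1/2}\|f\|_{\dot H^s}$$
holds for time-dependent weights $w$ of Morrey-Campanato type when
$0<s<\frac n2$ and $\max\{1,\frac{n+2}{4s+2}\}<p\leq\frac{n+2}{2s+2}$.
Their proof uses maximal functions of the weight, the Littlewood-Paley theorem with $A_2$ weights
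and bilinear interpolation. We replace these by one estimate on the level sets of $w$,
which follows from Plancherel's theorem, a Gaussian integral and Schur's test.
With stationary phase in place of the Gaussian integral, the same proof gives
their Strichartz and smoothing estimates for $e^{-it(-\Delta)^{\gamma/2}}$, $\gamma\geq1$,
in the full ranges of exponents.
\end{abstract}

\maketitle

\section{Introduction}

A solution of a dispersive equation spreads out in time, and is therefore better behaved in space-time norms
than conservation of mass alone would suggest. Strichartz estimates \cite{Str} express this as a gain of integrability,
and smoothing estimates as a gain of derivatives. For equations with a potential,
it is convenient to measure both gains in an $L^2$ space whose weight is the size of the potential.

We consider the Cauchy problem
\begin{equation*}
\begin{cases}
i\partial_tu-(-\Delta)^{\gamma/2}u=0,\\
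u(x,0)=f(x),
\end{cases}
\end{equation*}
on $\mathbb{R}^{n+1}$ with $\gamma\geq1$, and write its solution as
$$Uf(x,t)=e^{-it(-\Delta)^{\gamma/2}}f(x)
=(2\pi)^{-n}\int_{\mathbb{R}^n}e^{ix\cdot\xi-it|\xi|^\gamma}\widehat f(\xi)\,d\xi.$$
The estimates of interest have the form
\begin{equation}\label{main}
\|Uf\|_{L^2_{x,t}(w)}\leq C\|w\|_{\mathfrak{L}^{2s+\gamma,p}_\gamma}^{1/2}\|f\|_{\dot H^s}.
\end{equation}
Here $L^2_{x,t}(w)=L^2(w\,dxdt)$ and $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_2$.
For $\alpha>0$ and $1\leq p\leq\frac{n+\gamma}{\alpha}$, the anisotropic Morrey-Campanato class
$\mathfrak{L}^{\alpha,p}_\gamma$ consists of the measurable $w\geq0$ for which
$$\|w\|_{\mathfrak{L}^{\alpha,p}_\gamma}:=\sup_{(x,t)\in\mathbb{R}^{n+1},\,r>0}
r^\alpha\bigg(\frac1{r^{n+\gamma}}\int_{Q(x,r)\times I(t,r^\gamma)}w^p\bigg)^{1/p}<\infty,$$
where $Q(x,r)$ is the cube of center $x$ and side $r$, and $I(t,l)$ is the interval of center $t$ and length $l$.
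A change of variables shows that
\begin{equation}\label{homog}
\|w(ax,a^\gamma t)\|_{\mathfrak{L}^{\alpha,p}_\gamma}=a^{-\alpha}\|w\|_{\mathfrak{L}^{\alpha,p}_\gamma},\quad a>0.
\end{equation}
Our aim is to give a simple proof of the estimates \eqref{main} obtained by Koh and Seo \cite{KoS}.

\subsection{Strichartz and smoothing estimates}

Let us begin with the Schr\"odinger case $\gamma=2$.
For weights that do not depend on time, estimates of this kind were found by Kato and Yajima \cite{KY} for powers of $|x|$,
and by Ruiz and Vega \cite{RV} and Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV} for Morrey-Campanato weights.
For time-dependent weights and $0\leq s<\frac n2$, the largest exponent $p=\frac{n+2}{2s+2}$ gives
$\mathfrak{L}^{2s+2,p}_2=L^p$, and \eqref{main} is then the classical Strichartz estimate
combined with H\"older's inequality. The problem is to lower $p$.
In \cite{BBCRV2} it was shown that every $p>1$ is allowed when $\frac n4\leq s<\frac n2$,
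and it was asked whether $p$ can be lowered when $s<\frac n4$.
After a result for radial data \cite{KoS3}, Koh and Seo answered this question for $s>0$ with the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{KoS}}]\label{thm1}
Let $n\geq1$, $0<s<\frac n2$ and $\max\{1,\frac{n+2}{4s+2}\}<p\leq\frac{n+2}{2s+2}$. Then
$$\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\leq C\|w\|_{\mathfrak{L}^{2s+2,p}_2}^{1/2}\|f\|_{\dot H^s}.$$
\end{thm}

\begin{rem}
By an example in \cite[Proposition 1.3]{KoS}, the estimate fails when $-1<s<\frac n4$ and $\frac1p>\max\{\frac{4s+2}{n+2},2s\}$.
Thus the lower bound on $p$ cannot be decreased if $n\leq2$ or $s\leq\frac1n$.
\end{rem}

They also treated the other orders $\gamma$. Part $(a)$ below contains Theorem \ref{thm1},
and for $\gamma>2$ it allows $s<0$, which is a smoothing effect. Part $(b)$ concerns the wave equation
and extends the earlier result \cite{KoS1}.

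\begin{thm}[{\cite[Theorems 1.6 and 1.9]{KoS}}]\label{thm2}
The estimate \eqref{main} holds in each of the following cases:
\begin{itemize}
\item[$(a)$] $n\geq1$, $\gamma>1$, $-\frac{(\gamma-2)n}{2(n+2)}<s<\frac n2$ and
$\max\{1,\frac{n+2(\gamma-1)}{4s+2(\gamma-1)}\}<p\leq\frac{n+\gamma}{2s+\gamma}$;
\smallskip
\item[$(b)$] $n\geq2$, $\gamma=1$, $\frac12<s<\frac n2$ and $\max\{1,\frac{n+1}{4s}\}<p\leq\frac{n+1}{2s+1}$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{KoS} this is stated for $e^{it(-\Delta)^{\gamma/2}}$. The sign does not matter,
since $t\mapsto-t$ preserves the norm of $\mathfrak{L}^{\alpha,p}_\gamma$.
\end{rem}

We prove both theorems as stated. The proof of Theorem \ref{thm1} quotes no result beyond basic real analysis.
For $\gamma\neq2$ we quote Littman's stationary phase estimate, which is also used in \cite{KoS}.

\subsection{Main ideas}

The proof in \cite{KoS} first replaces $w$ by a maximal function of $w$,
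which remains in $\mathfrak{L}^{\alpha,p}_\gamma$ by a lemma from \cite{KoS3} and is an $A_2$ weight at almost every time.
The weighted Littlewood-Paley theorem \cite{Ku} then reduces the problem to a single frequency.
There the $TT^*$ form is decomposed dyadically in time and into cubes in space,
and two bounds for the pieces are combined by bilinear real interpolation.
The same scheme, for power weights, was later applied to the Klein-Gordon equation \cite{KLSS} and the elastic wave equation \cite{KS}.
We know of no other proof of Theorem \ref{thm1} in its full range.

Our proof uses no maximal function, $A_2$ weight, square function or interpolation theorem. It has two steps.

\smallskip

\noindent\textit{Level sets of the weight.}
Let $\alpha=2s+\gamma$. By \eqref{homog}, the height $2^{\alpha m}$ of the weight corresponds to the frequency $2^m$ of the solution.
We therefore estimate the part of the solution at frequency $2^k$ on the set $\{w>2^{\alpha m}\}$,
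and find a gain of $2^{-\varepsilon|m-k|}$ over the bound predicted by scaling.
With this gain the frequencies can be summed by the triangle inequality.

\smallskip

\noindent\textit{$TT^*$ argument with one cut in time.}
On a level set there is no weight left to interpolate, and it is enough to cut the $TT^*$ form once, at $|t-t'|=R$.
Conservation of mass bounds the short times, and the decay of the kernel bounds the long times through Schur's test.
After $R$ is chosen, the condition $p>1$ gives the gain on the high level sets,
and the other lower bound on $p$ gives the gain on the low ones.

\smallskip

The ingredients of these steps are known. The $TT^*$ argument at unit frequency is kept from \cite{KoS},
and our short-time and long-time bounds are the counterparts for sets of the two bounds in \cite[Proposition 4.1]{KoS}.
Splitting the kernel in this way goes back to Tomas \cite{T}, and optimizing a single cut is Bourgain's device \cite{Bo}
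for restricted weak type estimates; see Bak and Seeger \cite[Section 2]{BS} for their combination.
Matching the dyadic size of a weight with that of a frequency is in the spirit of Cwikel \cite{Cw}
and of the proof of the Sobolev inequality by Chemin and Xu \cite{CX}.
The final summation is the usual one behind real interpolation, as in Keel and Tao \cite{KT}.
What we add is the level set estimate of Proposition \ref{level}, which lets these devices replace the weighted theory.

\medskip

Section \ref{sec2} records the decay of the kernel and the size of the level sets.
In Section \ref{sec3} we state the level set estimate and deduce the theorems from it, and in Section \ref{sec4} we prove it.

We write $z=(x,t)$ and $z'=(x',t')$ for points of $\mathbb{R}^{n+1}$, $B(z,r)$ for a Euclidean ball there,
and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb{R}^n)$.
The notation $A\lesssim B$ means $A\leq CB$, and all constants depend only on $n,\gamma,s,p$.

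\section{Preliminaries}\label{sec2}

From now on $n,\gamma,s,p$ are as in Theorem \ref{thm2}. We set
$$\alpha=2s+\gamma,\qquad\beta=n+\gamma-\alpha p,\qquad
\sigma=\begin{cases}\frac n2&\text{if }\gamma>1,\\ \frac{n-1}2&\text{if }\gamma=1,\end{cases}
\qquad\delta=\sigma-\beta.$$
The lower bounds on $p$ in the theorem then say that
\begin{equation}\label{cond}
1<p<1+\delta.
\end{equation}
Indeed, $p<1+\delta$ means $(2s+\gamma-1)p>n+\gamma-1-\sigma$.
The right side is $\frac{n+2(\gamma-1)}2$ in case $(a)$ and $\frac{n+1}2$ in case $(b)$,
and $2s+\gamma-1>0$ in both cases by the lower bound on $s$.
In particular, $\alpha$, $\sigma$ and $\delta$ are positive.

\subsection{Decay of the kernel}

\begin{lem}\label{kernel}
There is a Schwartz function $\psi\geq0$ on $\mathbb{R}^n$, with $\psi(\xi)\geq1$ for $1\leq|\xi|\leq2$, such that
$$K(x,t):=(2\pi)^{-n}\int_{\mathbb{R}^n}e^{ix\cdot\xi-it|\xi|^\gamma}\psi(\xi)\,d\xi
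\quad\text{satisfies}\quad|K(z)|\lesssim(1+|z|)^{-\sigma}.$$
\end{lem}

\begin{proof}
For $\gamma=2$ take $\psi(\xi)=e^{4-|\xi|^2}$. Then $K(x,t)=e^4(4\pi(1+it))^{-n/2}e^{-|x|^2/(4(1+it))}$,
so that, with $\rho=\sqrt{1+t^2}$,
$$|K(x,t)|=C\rho^{-n/2}e^{-|x|^2/(4\rho^2)}\lesssim\rho^{-n/2}\Big(1+\frac{|x|}\rho\Big)^{-n/2}\lesssim(1+|z|)^{-n/2}.$$

For $\gamma\neq2$ take any $\psi\in C_0^\infty(\mathbb{R}^n\setminus\{0\})$ with $\psi\geq0$ and $\psi\geq1$ on the annulus.
Littman's theorem (\cite{L}; see also \cite[Chapter VIII, Section 5]{St}) states that if $\varphi$ is real and smooth
near the support of $\psi\in C_0^\infty(\mathbb{R}^n)$, and its Hessian has rank at least $d$ on that support, then
$$\bigg|\int e^{i(x\cdot\xi+t\varphi(\xi))}\psi(\xi)\,d\xi\bigg|\leq C_{\varphi,\psi}(1+|(x,t)|)^{-d/2}.$$
The Hessian of $|\xi|^\gamma$ has the eigenvalue $\gamma|\xi|^{\gamma-2}$ in the $n-1$ angular directions
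and $\gamma(\gamma-1)|\xi|^{\gamma-2}$ in the radial one. So the theorem applies to $\varphi=-|\xi|^\gamma$ with $d=2\sigma$.
\end{proof}

\subsection{Level sets of Morrey-Campanato weights}

Let $\|w\|_{\mathfrak{L}^{\alpha,p}_\gamma}=1$.
Since $\gamma\geq1$, a ball $B(z,r)$ with $r\geq1$ lies in $Q(x,2r)\times I(t,(2r)^\gamma)$,
and the integral of $w^p$ over this box is at most $(2r)^\beta$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
|\{w>\lambda\}\cap B(z,r)|\leq\lambda^{-p}(2r)^\beta,\qquad\lambda>0,\quad r\geq1.
\end{equation}
Apart from scaling, this is all we shall use about the weight.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Both theorems follow from the next estimate, whose proof is given in Section \ref{sec4}.

\begin{prop}\label{level}
Let $\|w\|_{\mathfrak{L}^{\alpha,p}_\gamma}=1$ and $E_m=\{w>2^{\alpha m}\}$.
If $g\in L^2(\mathbb{R}^n)$ and $\widehat g$ is supported in $\{2^k\leq|\xi|\leq2^{k+1}\}$, then
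\begin{equation}\label{key}
2^{\alpha m/2}\|Ug\|_{L^2(E_m)}\lesssim2^{-\varepsilon|m-k|}\,2^{sk}\|g\|_2
\end{equation}
uniformly in $m,k\in\mathbb{Z}$, where $\varepsilon=\frac\alpha2\min\{p-1,\,1-\frac p{1+\delta}\}>0$.
\end{prop}

To prove \eqref{main} we may assume that $\|w\|_{\mathfrak{L}^{\alpha,p}_\gamma}=1$.
Write $f=\sum_kf_k$, where $\widehat{f_k}$ is the restriction of $\widehat f$ to $\{2^k\leq|\xi|<2^{k+1}\}$,
and suppose first that the sum is finite. Clearly
$$w\leq2^\alpha\sum_{m\in\mathbb{Z}}2^{\alpha m}\chi_{E_m}.$$
By the triangle inequality, \eqref{key}, Young's inequality $\ell^1*\ell^2\subset\ell^2$ and Plancherel's theorem, in this order,
\begin{align*}
\|Uf\|_{L^2_{x,t}(w)}^2
&\lesssim\sum_m\Big(\sum_k2^{\alpha m/2}\|Uf_k\|_{L^2(E_m)}\Big)^2\\
&\lesssim\sum_m\Big(\sum_k2^{-\varepsilon|m-k|}\,2^{sk}\|f_k\|_2\Big)^2
\lesssim\sum_k2^{2sk}\|f_k\|_2^2\lesssim\|f\|_{\dot H^s}^2.
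\end{align*}

For general $f\in\dot H^s$, let $u_N=\sum_{|k|\leq N}Uf_k$, which tends to $Uf$ as a distribution since $s<\frac n2$.
The characteristic function of any ball belongs to $\mathfrak{L}^{\alpha,p}_\gamma$,
so the estimate just proved shows that $u_N$ converges in $L^2_{\mathrm{loc}}$.
A subsequence converges almost everywhere, and Fatou's lemma gives \eqref{main}.
This proves Theorem \ref{thm2}, and Theorem \ref{thm1} is its case $\gamma=2$.\qed

\section{Proof of Proposition \ref{level}}\label{sec4}

\subsection{Scaling}

It suffices to treat $k=0$. Indeed, put
$$\widetilde g(x)=g(2^{-k}x),\qquad\widetilde w(x,t)=2^{-\alpha k}w(2^{-k}x,2^{-\gamma k}t).$$
Then $\widetilde g$ has Fourier support in $\{1\leq|\xi|\leq2\}$, $U\widetilde g(x,t)=Ug(2^{-k}x,2^{-\gamma k}t)$,
and $\widetilde w$ has norm $1$ by \eqref{homog}. The case $k=0$ therefore gives
\begin{align*}
2^{\alpha m}\int_{E_m}|Ug|^2
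&=2^{(\alpha-n-\gamma)k}\,2^{\alpha(m-k)}\int_{\{\widetilde w>2^{\alpha(m-k)}\}}|U\widetilde g|^2\\
&\lesssim2^{(\alpha-n-\gamma)k}\,2^{-2\varepsilon|m-k|}\|\widetilde g\|_2^2
=2^{-2\varepsilon|m-k|}\,2^{2sk}\|g\|_2^2.
\end{align*}

\subsection{$TT^*$ argument}

Let now $k=0$, $\lambda=2^{\alpha m}$ and $E=\{w>\lambda\}$. We claim that for every $R\geq0$,
\begin{equation}\label{cut}
\int_E|Ug|^2\lesssim\big(R+\lambda^{-p}(1+R)^{-\delta}\big)\|g\|_2^2.
\end{equation}

Let $F$ be a bounded, compactly supported function on $\mathbb{R}^{n+1}$ which vanishes outside $E$.
Write $F_t=F(\cdot,t)$, $U(t)=e^{-it(-\Delta)^{\gamma/2}}$ and $h=\int U(-t)F_t\,dt$,
and let $\psi(D)$ be the Fourier multiplier with the symbol $\psi$ of Lemma \ref{kernel}.
Since $\psi\geq0$ everywhere and $\psi\geq1$ on the support of $\widehat g$,
Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{TT}
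\begin{aligned}
\bigg|\int Ug\,\overline F\,dz\bigg|^2=|\langle g,h\rangle|^2
&\leq\|g\|_2^2\,\langle\psi(D)h,h\rangle\\
&=\|g\|_2^2\iint\big\langle\psi(D)U(t-t')F_{t'},F_t\big\rangle\,dt'dt.
\end{aligned}
\end{equation}
We split the double integral as $I+II$, where $|t-t'|\leq R$ in $I$ and $|t-t'|>R$ in $II$.

For $I$ we use that $U(t)$ is unitary and $\psi$ is bounded. With $2ab\leq a^2+b^2$, this gives
$$|I|\lesssim\iint_{|t-t'|\leq R}\|F_{t'}\|_2\|F_t\|_2\,dt'dt\leq2R\|F\|_2^2.$$

For $II$ we use that $\psi(D)U(t)$ is convolution with $K(\cdot,t)$, and that $|z-z'|\geq|t-t'|$.
By Lemma \ref{kernel} and $2ab\leq a^2+b^2$ again (Schur's test),
\begin{align*}
|II|&\lesssim\iint_{|z-z'|>R}\frac{|F(z)||F(z')|}{(1+|z-z'|)^\sigma}\,dz'dz\\
&\leq\|F\|_2^2\,\sup_z\int_{E\cap\{|z-z'|>R\}}\frac{dz'}{(1+|z-z'|)^\sigma}.
\end{align*}
Since $(1+|z-z'|)^{-\sigma}=\sigma\int_{1+|z-z'|}^\infty r^{-\sigma-1}dr$,
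Fubini's theorem and \eqref{cheb} bound the last integral by
$$\sigma\int_{1+R}^\infty|E\cap B(z,r)|\,r^{-\sigma-1}\,dr
\lesssim\lambda^{-p}\int_{1+R}^\infty r^{-\delta-1}\,dr\lesssim\lambda^{-p}(1+R)^{-\delta}.$$

Insert these two bounds in \eqref{TT} and take $F=\chi_{E\cap B(0,N)}Ug$, which is bounded because $\widehat g\in L^1$.
The left side of \eqref{TT} is then $\|F\|_2^4$, so
$$\int_{E\cap B(0,N)}|Ug|^2=\|F\|_2^2\lesssim\big(R+\lambda^{-p}(1+R)^{-\delta}\big)\|g\|_2^2.$$
Letting $N\to\infty$ proves \eqref{cut}.

\subsection{Choice of the cut}

In \eqref{cut} take $R=0$ if $\lambda\geq1$, and $R=\lambda^{-p/(1+\delta)}$ if $\lambda<1$.
In the second case $\lambda^{-p}R^{-\delta}=R$. Hence
$$\lambda\int_E|Ug|^2\lesssim
\begin{cases}
\lambda^{-(p-1)}\|g\|_2^2&\text{if }\lambda\geq1,\\
\lambda^{1-\frac p{1+\delta}}\|g\|_2^2&\text{if }\lambda<1.
\end{cases}$$
The numbers $p-1$ and $1-\frac p{1+\delta}$ are positive by \eqref{cond}.
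As $\lambda=2^{\alpha m}$, the right side is at most $2^{-2\varepsilon|m|}\|g\|_2^2$ in both cases.
This is \eqref{key} for $k=0$, and the proof is complete.\qed

\begin{rem}
About the symbol $|\xi|^\gamma$ we used only that it is real, homogeneous of degree $\gamma\geq1$, and satisfies Lemma \ref{kernel}.
For $n=1$ and an integer $j\geq1$, the symbols $\pm\xi^{2j+1}$ have these properties with $\gamma=2j+1$ and $\sigma=\frac12$.
So the proof also gives the homogeneous estimate for the linearized KdV type flows $e^{-t\partial_x^{2j+1}}$ in \cite[Theorem 7.1]{KoS}.
\end{rem}

\end{document}
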